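# Reduced parts of computable torsion-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer a question of Goncharov: the reduced part of a computable torsion-free abelian group need not have a computable copy, even when the group is decidable. The degrees which compute a copy of every such reduced part are exactly the high degrees.

## §0 Introduction

**0.1 Definition.** Unless otherwise specified, "group" means countable torsion-free abelian group.

1) For $X\subseteq\omega$, a group is *$X$-computable* if its universe is an $X$-computable subset of $\omega$ and its addition is $X$-computable. A computable group is *decidable* if its elementary diagram is computable. A *copy* of a group is a group isomorphic to it.

2) Let $D(G)=\bigcap_{m\ge1}mG$. As $G$ is torsion-free, this is its largest divisible subgroup. The *reduced part* of $G$ is $\mathrm{red}(G)=G/D(G)$, so $G\cong \mathrm{red}(G)\oplus D(G)$.

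3) $X$ is *high* if $\emptyset''\le_T X'$. We do not require $X\le_T\emptyset'$.

The definition gives a first bound.

**0.2 Observation.** If $G$ is computable then $D(G)$ is $\Pi^0_2$, hence $\mathrm{red}(G)$ has a $\emptyset''$-computable copy.

Goncharov asked whether the oracle can be dispensed with.

**0.3 Question.** Does the reduced part of every computable torsion-free abelian group have a computable copy?

A negative answer was claimed by Khisamiev and Khisamiev [KhKh85]. Melnikov reports that their proof is incomplete (see [Me14]), and Crittenden and Harrison-Trainor list the problem as open [CHT26, Question 6.4]. We make no use of [KhKh85].

We show that the answer is negative, and we determine exactly which oracles suffice. Every high set computes a copy of the reduced part of every computable group (§1). In particular there is always a $\Delta^0_2$ copy, which improves 0.2. Conversely, there is a decidable group such that every copy of its reduced part is high (§2). In §3 we show that a counterexample must have divisible and reduced parts of infinite rank, and that the primitive recursive $p$-adic integers provide one.

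Both directions depend on the complexity of linear independence modulo $D(G)$. This relation is $\Pi^0_3$ by its definition, but turns out to be $\Delta^0_3$. It can be $\Pi^0_2$-hard, whereas independence in a computable copy of the quotient would be $\Pi^0_1$.

The re-embedding of finite approximations in 1.4 is in the tradition of Dobritsa [Do83] and Khisamiev [Kh86]. Pure subgroups of the $p$-adic integers are a classical source of examples. The device of reading off expansions of numbers from an abstract copy has been used for fields of reals; see Korovina and Kudinov [KK17]. For background see [Fu15] on abelian groups and [So87] on computability.

## §1 On independence modulo the divisible part

**1.1 Hypothesis.** $G$ is a computable group, $D=D(G)$ and $R=G/D$.

Let $\mathbb Q^{(\omega)}$ have the standard basis $\varepsilon_0,\varepsilon_1,\dots$, and identify $\mathbb Q^n$ with the span of the first $n$ basis vectors. For $\bar a\in G^n$ and $r\in\mathbb Q^n$ let $r\cdot\bar a=\sum_{i<n}r_ia_i$, computed in $\mathbb Q\otimes G$. Put
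$$B(\bar a)=\{r\in\mathbb Q^n: r\cdot\bar a\in G\}.$$
Let $\mathrm{Ind}$ be the set of finite sequences $\bar a$ from $G$ such that $r\cdot\bar a\notin D$ for every nonzero integer vector $r$.

**1.2 Fact.**

1) $R$ is torsion-free and $D(R)=0$.

2) For $\bar a\in G^n$, the set $B(\bar a)$ is a group between $\mathbb Z^n$ and $\mathbb Q^n$, and it is c.e. uniformly in $\bar a$. Also $B(\bar a{\restriction}j)=B(\bar a)\cap\mathbb Q^j$ for $j\le n$.

3) If $\bar a\in\mathrm{Ind}$, then $r\mapsto r\cdot\bar a+D$ is an isomorphism from $B(\bar a)$ onto the pure closure in $R$ of the elements $a_i+D$.

*Proof.* 1) $R$ is torsion-free because $D$ is pure in $G$. If $y+D\in mR$ for all $m$, then $y\in mG+D=mG$ for all $m$, so $y\in D$.

2) For $k\in\mathbb Z^n$ and $m\ge1$, we have $k/m\in B(\bar a)$ iff $my=k\cdot\bar a$ has a solution in $G$. The rest is immediate.

3) The map is one to one because $\bar a\in \mathrm{Ind}$, and its range lies in the pure closure. Suppose $m(y+D)=k\cdot\bar a+D$ with $m\geq 1$ and $k\in\mathbb Z^n$. Then $my-k\cdot\bar a=md$ for some $d\in D$. So $(k/m)\cdot\bar a=y-d\in G$, and $y+D$ is in the range. $\square_{1.2}$

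**1.3 Lemma.** 1) For $\bar a\in G^n$ the following are equivalent:

(a) $\bar a\in\mathrm{Ind}$;

(b) there is a total computable function $\varphi:\mathbb Z^n\setminus\{0\}\to\omega\setminus\{0\}$ such that $r\cdot\bar a\notin\varphi(r)G$ for every nonzero $r\in\mathbb Z^n$.

2) $\mathrm{Ind}\le_T\emptyset''$.

*Remark.* We do not claim that an index for $\varphi$ can be found computably from $\bar a$. Its existence is all that part (2) needs.

*Proof.* 1) Clearly (b) implies (a). Assume (a) and let $A=B(\bar a)$. By 1.2, $A$ is a c.e. subgroup of $\mathbb Q^n$ with $D(A)=0$. For $r\in\mathbb Z^n$ and $m\ge1$,
$$r\cdot\bar a\in mG\iff r/m\in A\iff r\in mA .$$
So it suffices to compute, from a nonzero $r\in A$, some $m$ with $r\notin mA$. For a prime $p$ let $A_p=\bigcap_kp^kA$.

$(*)_1$ There is a finite set $P$ of primes such that $\bigcap_{p\in P}A_p=0$.

[Why? Multiplying an element by a nonzero integer changes its $p$-height by a finite amount, so $A_p$ is pure in $A$. Intersections of pure subgroups of a torsion-free group are pure. Of two distinct nested pure subgroups of $A$, the smaller has strictly smaller rank. As $A$ has rank $n$, some finite intersection of the $A_p$ equals $\bigcap_pA_p=D(A)=0$.]

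$(*)_2$ For each prime $p$ there is an algorithm which, given $r\in A$ and $k<\omega$, decides whether $r\in p^kA$.

[Why? Elements of $A$ which are linearly independent in $A/pA$ are independent in $A$, since an integer relation can be divided by the greatest common divisor of its coefficients. So $A/pA$ has dimension $d\le n$. Fix $c_1,\dots,c_d\in A$ projecting to a basis. Each $r\in A$ has a unique expression
$$r=\sum_{i=1}^dt_ic_i+pr',\qquad 0\le t_i<p,\quad r'\in A,$$
and we can find it by search because $A$ is c.e. Now $r\in pA$ iff all the $t_i$ vanish. In that case $r/p=r'\in A$, and we repeat with $r'$, at most $k$ times in all.]

Given $r\ne0$, use the finitely many algorithms from $(*)_2$ for $p\in P$ to search for $p\in P$ and $k$ with $r\notin p^kA$. By $(*)_1$ the search ends. Let $\varphi(r)=p^k$.

2) Clause (b) says that there is an index $e$ such that $\varphi_e$ is total with positive values and $\varphi_e(r)y\ne r\cdot\bar a$ for all $r\neq0$ and all $y\in G$. The condition on $e$ is $\Pi^0_2$, so $\mathrm{Ind}$ is $\Sigma^0_3$. On the other hand,
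$$\bar a\notin\mathrm{Ind}\iff(\exists r\in\mathbb Z^n\setminus\{0\})(\forall m\ge1)(\exists y\in G)\,[my=r\cdot\bar a],$$
which is also $\Sigma^0_3$. Apply Post's theorem. $\square_{1.3}$

**1.4 Lemma.** Suppose $\bar g=\langle g_i:i<\alpha\rangle$, $\alpha\le\omega$, is an $X'$-computable sequence from $G$, and the cosets $g_i+D$ list without repetition a maximal independent subset of $R$. Then $R$ has an $X$-computable copy.

*Proof.* By 1.2(3), $R$ is isomorphic to $B_*=\bigcup\{B(\bar g{\restriction}n):n<\omega,\ n\le\alpha\}$.

*Case I:* $\alpha<\omega$.

Then $B_*$ is a c.e. subgroup of $\mathbb Q^\alpha$. If it is not trivial, pull its addition back along a one to one computable enumeration. This gives a computable copy.

*Case II:* $\alpha=\omega$.

By the limit lemma there is an $X$-computable sequence $\langle\sigma_s:s<\omega\rangle$ with $\sigma_s\in G^s$ such that, for each $n$, we have $\sigma_s{\restriction}n=\bar g{\restriction}n$ for all large $s$. Fix a uniform enumeration of the groups $B(\bar a)$.

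By induction on $s$, and computably in $X$, we choose finitely generated groups $F_s$, given by explicit generators, and homomorphisms $f_s:F_s\to F_{s+1}$ such that:

(a) $\mathbb Z^s\subseteq F_s\subseteq B(\sigma_s)$;

(b) $f_s$ is one to one, and maps $F_s\cap\mathbb Q^j$ into $\mathbb Q^j$ for each $j\le s$;

(c) if $j\le s$ and $\sigma_s{\restriction}j=\sigma_{s+1}{\restriction}j$, then $f_s$ is the identity on $F_s\cap\mathbb Q^j$;

(d) for each $j\le s+1$, the group $F_{s+1}$ contains all elements enumerated into $B(\sigma_{s+1}{\restriction}j)$ within $s$ steps.

Let $F_0=0$. Given $F_s$, which is free of rank $s$, compute by Hermite normal form a basis $b_0,\dots,b_{s-1}$ with $b_j\in\mathbb Q^{j+1}\setminus\mathbb Q^j$. Thus $F_s\cap\mathbb Q^j$ is generated by $b_0,\dots,b_{j-1}$. Let $i\le s$ be maximal with $\sigma_s{\restriction}i=\sigma_{s+1}{\restriction}i$, and set
$$f_s(b_j)=\begin{cases}b_j&\text{if } j<i,\\ \varepsilon_j&\text{if } i\le j<s.\end{cases}$$
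In both cases $f_s(b_j)\in\mathbb Q^{j+1}\setminus\mathbb Q^j$, which gives (b). Clause (c) holds by the choice of $i$.

For $j<i$ we have $b_j\in B(\sigma_s)\cap\mathbb Q^i=B(\sigma_{s+1}{\restriction}i)$, so $f_s(F_s)\subseteq B(\sigma_{s+1})$. Let $F_{s+1}$ be generated by $f_s(F_s)$, by $\mathbb Z^{s+1}$ and by the finitely many elements named in (d). Then (a) and (d) hold.

Let $H$ be the direct limit of $\langle F_s,f_s:s<\omega\rangle$. Its elements are represented by pairs $(s,x)$ with $x\in F_s$, and these pairs form an $X$-computable set. As the $f_s$ are one to one, $X$ decides whether two pairs represent the same element by comparing their images at the larger of the two stages. Taking least representatives makes $H$ an $X$-computable group.

It remains to prove $H\cong B_*$. Let $x\in F_s$. By (b), all later images of $x$ lie in $\mathbb Q^s$. Since $\sigma_t{\restriction}s$ is eventually equal to $\bar g{\restriction}s$, clause (c) shows that these images are eventually constant. By (a) and 1.2(2), their final value lies in $B(\bar g{\restriction}s)$. Taking final values therefore defines a homomorphism $H\to B_*$, which is one to one by (b).

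If $r\in B(\bar g{\restriction}n)$, then by (d) and (c), for all large $t$ we have $r\in F_t$ and $f_t(r)=r$. So the homomorphism is onto. $\square_{1.4}$

**1.5 Corollary.** If $\mathrm{Ind}\le_TX'$, then $R$ has an $X$-computable copy.

*Proof.* Go through the elements of $G$ in order, appending an element to the current sequence whenever the result belongs to $\mathrm{Ind}$. This produces a sequence as in 1.4. $\square_{1.5}$

Combining 1.3(2) and 1.5, we obtain:

**1.6 Conclusion.** Every high set computes a copy of the reduced part of every computable torsion-free abelian group.

## §2 On non-computable reduced parts

**2.1 Theorem.** For every $\Pi^0_2$ set $S$ there is a decidable group $G_S$ such that, for all $X\subseteq\omega$,
$$\mathrm{red}(G_S)\text{ has an }X\text{-computable copy}\iff S\le_TX'.$$

Let $\mathrm{Inf}=\{e:W_e\text{ is infinite}\}$, a $\Pi^0_2$-complete set. Taking $S=\mathrm{Inf}$ and using 1.6, we get our main result.

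**2.2 Conclusion.** The answer to Question 0.3 is negative. Moreover, the following are equivalent for $X\subseteq\omega$:

(a) $X$ is high;

(b) $X$ computes a copy of $\mathrm{red}(G)$ for every computable group $G$;

(c) $X$ computes a copy of the reduced part of the decidable group $G_{\mathrm{Inf}}$.

We first describe the groups to be used. Fix a prime $p$. Let $J_p$ be the ring of $p$-adic integers and $\mathbb Q_p$ its field of fractions.

**2.3 Definition.** 1) A sequence $\bar\xi=\langle\xi_i:i<\omega\rangle$ from $J_p$ is *suitable* if $\xi_0=1$ and the function $(i,k)\mapsto\xi_i\bmod p^k$ is computable.

2) For such $\bar\xi$, let $f:\mathbb Q^{(\omega)}\to\mathbb Q_p$ be the $\mathbb Q$-linear map with $f(\varepsilon_i)=\xi_i$, and put
$$G[\bar\xi]=f^{-1}(J_p),\qquad R[\bar\xi]=\mathrm{Rang}(f)\cap J_p,\qquad \mathrm{Irr}(\bar\xi)=\{i:\xi_i\notin\mathbb Q\}.$$

**2.4 Claim.** Let $\bar\xi$ be suitable.

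1) $G[\bar\xi]$ is a computable group, $D(G[\bar\xi])=\mathrm{Ker}(f)$, and $f$ induces an isomorphism $\mathrm{red}(G[\bar\xi])\cong R[\bar\xi]$.

2) $G[\bar\xi]$ is decidable.

3) If $R[\bar\xi]$ has an $X$-computable copy, then $\mathrm{Irr}(\bar\xi)\le_TX'$.

*Proof.* Write $G=G[\bar\xi]$.

1) Let $v=m^{-1}\sum_ik_i\varepsilon_i$ with integers $k_i$ and $m\ge1$, and let $p^j$ be the largest power of $p$ dividing $m$. Then $v\in G$ iff $\sum_ik_i\xi_i\equiv0\pmod{p^j}$, which we can decide. So $G$ is a computable subgroup of $\mathbb Q^{(\omega)}$.

The kernel of $f$ is a $\mathbb Q$-subspace contained in $G$, so it is contained in $D(G)$. Conversely, $f(D(G))\subseteq\bigcap_kp^kJ_p=0$. Finally, $f(G)=R[\bar\xi]$.

2) We use two results of Szmielew [Sz55] about a nonzero torsion-free abelian group $G$:

- $\mathrm{Th}(G)$ is decidable if the dimensions of the spaces $G/qG$, for $q$ prime, are finite and form a computable sequence;
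- modulo $\mathrm{Th}(G)$, every formula is equivalent to a Boolean combination of formulas $t=0$ and $m\mid t$, where $t$ is a term.

In our case $qG=G$ for primes $q\ne p$. Also $pG=f^{-1}(pJ_p)$ and $f(\varepsilon_0)=1$, so $|G/pG|=p$. Hence $\mathrm{Th}(G)$ is decidable, and given a formula we can find an equivalent Boolean combination by search. The relation $m\mid v$ is computable, since it says $v/m\in G$. So the elementary diagram is computable.

3) Let $H$ be $X$-computable, let $\pi:H\to R[\bar\xi]$ be any isomorphism, and let $u=\pi^{-1}(1)$.

$(*)$ The function $\rho(h,k)=\pi(h)\bmod p^k$ is $X$-computable.

[Why? If $a=\rho(h,k)$, then $(\pi(h)-a)/p^k$ belongs to $\mathrm{Rang}(f)\cap J_p=R[\bar\xi]$. So the equation $h=au+p^ky$ has a solution with $0\le a<p^k$ and $y\in H$. Conversely, applying $\pi$ to any such solution gives $a=\rho(h,k)$. So we can search for one.]

Each $\xi_i$ belongs to $R[\bar\xi]$. Therefore $i\in\mathrm{Irr}(\bar\xi)$ iff there is $h\in H$ such that:

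(α) $\rho(h,k)=\xi_i\bmod p^k$ for all $k$;

(β) $mh\ne nu$ for all $m\ge1$ and $n\in\mathbb Z$.

Indeed, (α) says $\pi(h)=\xi_i$, and (β) says $\pi(h)\notin\mathbb Q$. Both clauses are $\Pi^0_1$ in $X$, so $\mathrm{Irr}(\bar\xi)$ is $\Sigma^0_2$ in $X$. Its complement is $\Sigma^0_2$ without an oracle, as
$$\xi_i\in\mathbb Q\iff(\exists m\ge1)(\exists n\in\mathbb Z)(\forall k)\,[m\xi_i\equiv n \pmod{p^k}].$$
By Post's theorem, $\mathrm{Irr}(\bar\xi)\le_TX'$. $\square_{2.4}$

*Proof of 2.1.* Choose a computable function $g$ such that $e\in S$ iff $W_{g(e)}$ is infinite. Let
$$T_e=\{\langle e,s\rangle:W_{g(e),s+1}\ne W_{g(e),s}\}.$$
The sets $T_e$ are uniformly computable and pairwise disjoint, and $T_e$ is infinite iff $e\in S$. Define
$$\xi_0=1,\qquad \xi_{e+1}=\sum_{t\in T_e}p^{2^t}\in J_p .$$
The sequence $\bar\xi$ is suitable, since only the terms with $2^t<k$ matter modulo $p^k$. Let $G_S=G[\bar\xi]$, which is decidable by 2.4(2). We check below that:

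$\otimes$ If $e\notin S$, then $\xi_{e+1}\in\mathbb Z$. The elements $1$ and $\xi_{e+1}$, for $e\in S$, are linearly independent over $\mathbb Q$.

In particular, $e\in S$ iff $e+1\in\mathrm{Irr}(\bar\xi)$. So if $\mathrm{red}(G_S)$ has an $X$-computable copy, then $S\le_TX'$ by 2.4(1) and (3).

Conversely, suppose $S\le_TX'$. The elements $\varepsilon_0$ and $\varepsilon_{e+1}$, for $e\in S$, belong to $G_S$, and in their natural order they form an $X'$-computable sequence. By $\otimes$ and 2.4(1), their cosets form a maximal independent subset of $\mathrm{red}(G_S)$. Lemma 1.4 gives an $X$-computable copy.

*Verification of $\otimes$.* The first assertion holds because the sum is finite. For the second, suppose
$$c+\sum_{e\in E}c_e\xi_{e+1}=0,$$
where $E\subseteq S$ is finite and nonempty, the coefficients are integers, and each $c_e\ne0$. Let $T=\bigcup_{e\in E}T_e$, an infinite set. Put $d_t=c_e$ for $t\in T_e$ with $e\in E$, and put $d_t=0$ for $t\notin T$. Let $C=\max_{e\in E}|c_e|$ and
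$$z_t=c+\sum_{j\le t}d_jp^{2^j}\in\mathbb Z .$$
In $J_p$ we have $z_t=-\sum_{j>t}d_jp^{2^j}$, so $p^{2^{t+1}}$ divides $z_t$. But for all large $t$,
$$|z_t|\le|c|+C(t+1)p^{2^t}<p^{2^{t+1}}.$$
Hence $z_t=0$ for all large $t$. Then $d_tp^{2^t}=z_t-z_{t-1}=0$ for all large $t$, contradicting that $T$ is infinite. $\square_{2.1}$

## §3 Refinements

One might hope for a counterexample in which one of the two summands has finite rank. There is none.

**3.1 Claim.** 1) If $G$ is computable and $D(G)$ or $\mathrm{red}(G)$ has finite rank, then $\mathrm{red}(G)$ has a computable copy.

2) For $R=\mathrm{red}(G_{\mathrm{Inf}})$, the group $R\oplus\mathbb Q^{(\omega)}$ has a decidable copy, while $R\oplus\mathbb Q^n$ has no computable copy for any $n<\omega$.

*Proof.* 1) If $\mathrm{red}(G)$ has finite rank, use Case I of 1.4. If $D(G)$ has finite rank, fix a $\mathbb Q$-basis $\bar d$ of it. Then $\bar a\in\mathrm{Ind}$ iff $\bar a{}^\frown\bar d$ is independent in $G$, which is a $\Pi^0_1$ condition. Apply 1.5 with $X=\emptyset$.

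2) By 2.2, $R$ has no computable copy. So by (1), no $R\oplus\mathbb Q^n$ has one. Also by (1), $D(G_{\mathrm{Inf}})$ has infinite rank, so $G_{\mathrm{Inf}}\cong R\oplus\mathbb Q^{(\omega)}$. $\square_{3.1}$

The same phenomenon occurs in a group whose definition involves no coding.

**3.2 Definition.** $J_p^{\mathrm{pr}}$ is the additive group of those $p$-adic integers whose sequence of digits is primitive recursive.

**3.3 Claim.** $J_p^{\mathrm{pr}}$ is the reduced part of a decidable group, and it has an $X$-computable copy iff $X$ is high.

*Proof.* We have $\xi\in J_p^{\mathrm{pr}}$ iff $k\mapsto\xi\bmod p^k$ is primitive recursive, so $J_p^{\mathrm{pr}}$ is a subgroup of $J_p$. It is pure: if $p^j$ is the largest power of $p$ dividing $m\ge1$, then $\xi\bmod p^k$ is found from $m\xi\bmod p^{k+j}$ by a bounded search.

Let $\bar\xi$ be the sequence from the proof of 2.1 for $S=\mathrm{Inf}$, with $g$ the identity and with the usual primitive recursive approximations $W_{e,s}$ and pairing function. Each $\xi_i$ then lies in $J_p^{\mathrm{pr}}$.

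Let $\bar\zeta$ have $\zeta_{2i}=\xi_i$, and let $\zeta_{2i+1}$ have as digits the values modulo $p$ of the $i$-th primitive recursive function. Then $\bar\zeta$ is suitable and lists $J_p^{\mathrm{pr}}$. By purity, $R[\bar\zeta]=J_p^{\mathrm{pr}}$. Moreover $e\in\mathrm{Inf}$ iff $2e+2\in\mathrm{Irr}(\bar\zeta)$. Now apply 2.4 and 1.6. $\square_{3.3}$

**3.4 Fact.** Let $Y\le_TX$. Then $X$ computes a copy of the reduced part of every $Y$-computable group iff $Y''\le_TX'$.

*Proof.* Carry out the proofs of 1.6 and 2.1 with $Y$ as an oracle. $\square_{3.4}$
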